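# Weak approachability in stochastic games: a characterization, and optimal rates in absorbing games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flesch, Laraki and Perchet gave a sufficient condition and a different necessary condition for the weak approachability of a convex set in generalized quitting games, and Ragel extended both to absorbing games. We give one condition that is necessary and sufficient, in every finite stochastic game and for every closed target set. As a consequence, stochastic games with incomplete information on one side have a limit value.

In absorbing games the condition becomes a Blackwell-type condition on a convex subset of $\mathbb R^{d+1}$, and we determine the optimal worst-case rate of convergence. It is $T^{-1/3}$ in generalized quitting games, with an absolute constant.

Finally, no semialgebraic condition can characterize weak approachability, and weak determinacy fails in Big-Match games of type II.

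## 1 Introduction

This paper identifies the sets that a player can weakly approach in a finite stochastic game with vector payoffs.

**In Blackwell's model** [4], a matrix game with payoffs in $\mathbb R^d$ is repeated, and player 1 tries to bring the average payoff close to a target set. A convex target is approachable exactly when every half-space containing it is. Approachability is called weak when the strategy may depend on the horizon; see Vieille [17].

**Approachability in stochastic games:** Milman [9] treats almost sure approachability under ergodicity assumptions. Flesch, Laraki and Perchet [6] consider expected payoffs in generalized quitting games, where some actions freeze the play. They prove a sufficient condition and a necessary condition, which coincide when only player 1 can quit (Big-Match games of type I). When only player 2 can quit (type II), neither is a characterization. They also ask for optimal rates, and whether weak determinacy holds in type II. Ragel [11] extends the two conditions, still distinct, to absorbing games.

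**Main contributions:** We close the gap between necessity and sufficiency, without assuming that the game is absorbing or that the target is convex (Theorem 1). In absorbing games we give a finite-dimensional form of the condition and a rate of convergence (Theorem 3). The rate is sharp, and no formula of the kind used in [6] can be a characterization (Proposition 4).

**Related literature:** Approachability is dual to games with incomplete information on one side. A limit value is known to exist in such games when they are absorbing (Rosenberg [12]) or recursive (Rosenberg and Vieille [14]). Ziliotto [20] treats absorbing games with incomplete information on both sides. He conjectures a limit value for a class containing all stochastic games with an observed state and fixed private types. Corollary 2 proves the one-sided case with type-independent transitions, which to our knowledge was open.

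We borrow several ideas. Characterizations by self-sustaining sets go back to Abreu, Pearce and Stacchetti [1] and, in approachability, to Spinat [16]; see also [2]. Comparing two functions where their difference is maximal is the method of Mertens and Zamir [8] and Rosenberg and Sorin [13]. The use of semialgebraicity is due to Bewley and Kohlberg [3]. Perturbing mixed actions by measures comes from Laraki [7] and [6]. Our rescaling lemma is in the spirit of Oliu-Barton [10]. Transcendental values in Big-Match games were found by Sorin [15].

## 2 Model and Main Results

**Stochastic games.** The state set $\Omega$ and the action sets $I,J$ are finite. In state $\omega$, actions $(i,j)$ give a payoff $g(\omega,i,j)$ in the Euclidean unit ball $\mathbb B\subset\mathbb R^d$, and the next state is drawn from $q(\cdot|\omega,i,j)$. States and actions are observed. Functions of actions are extended multilinearly.

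**Objectives.** An evaluation is a probability $\theta=(\theta_t)_{t\ge1}$ on the stages. Strategies $\sigma,\tau$ and an initial state $\omega$ give the expected payoff $\gamma_\theta(\omega,\sigma,\tau)=\mathbb E\sum_t\theta_tg(\omega_t,i_t,j_t)$. For a nonempty closed set $C\subset\mathbb R^d$, put
$$V_\theta(C,\omega)=\min_\sigma\max_\tau d_C\big(\gamma_\theta(\omega,\sigma,\tau)\big).$$
The subscripts $T$ and $\lambda$ denote the $T$-stage and $\lambda$-discounted evaluations. As in [6], $C$ is *weakly approachable* from $\omega$ if $V_T(C,\omega)\to0$.

**Notation.** Let $\mathcal K$ be the compact space of nonempty compact convex subsets of $\mathbb B$, with the Hausdorff metric. Put $e(K,C)=\max_{z\in K}d_C(z)$. Let $S$ be the unit sphere and $\Pi=\Delta(S)$, with the weak topology. Write $\langle\pi,\varphi\rangle=\int\varphi\,d\pi$.

We identify $K\in\mathcal K$ with its support function $u\mapsto\max_{z\in K}u\cdot z$ on $S$, and a point $z$ with $\{z\}$. Minkowski sums then become sums, and inclusions become inequalities.

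**The approachability condition.** A *system* $\mathcal B$ assigns to each state a nonempty compact family $\mathcal B(\omega)\subset\mathcal K$. Put $v_{\mathcal B}(\pi,\omega)=\min_{K\in\mathcal B(\omega)}\langle\pi,K\rangle$.

The system is *stable* if for every $\pi\in\Pi$ there are sets $K_\omega\in\mathcal B(\omega)$ and mixed actions $x_\omega\in\Delta(I)$, for $\omega\in\Omega$, such that:

- **(S1)** $f(\omega):=\langle\pi,K_\omega\rangle$ equals $v_{\mathcal B}(\pi,\omega)$ for all $\omega$.
- **(S2)** For all $\omega$ and $j$, there are $L_{\omega'}\in\mathcal B(\omega')$ with $\sum_{\omega'}q(\omega'|\omega,x_\omega,j)L_{\omega'}\subset K_\omega$.
- **(S3)** $(0,x,f)$ is a limit of triples $(\lambda,x',f')\in(0,1)\times\Delta(I)^\Omega\times\mathbb R^\Omega$ satisfying
$$\lambda\langle\pi,g(\omega,x'_\omega,j)\rangle+(1-\lambda)\sum_{\omega'}q(\omega'|\omega,x'_\omega,j)f'(\omega')\le f'(\omega)\quad\text{for all }\omega,j.\tag{1}$$

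Condition (S2) says that after a transition, the promise $K_\omega$ can be replaced by promises from the system. Condition (S3) says that small perturbations of the stationary strategy $x$ hold one scalar stochastic game down to $f$. With a single state, stability of $\{C\}$ is Blackwell's half-space condition.

**Absorbing games.** Here all states but the initial one are absorbing, with constant payoffs, and we drop $\omega$ from the notation. Let $p(i,j)$ be the probability of absorption. Let $g^\star(i,j)$ be $p(i,j)$ times the expected payoff of the absorbing state reached. Generalized quitting games have $p(i,j)=1$ if $i$ or $j$ is a quitting action, $p(i,j)=0$ otherwise, and $g^\star=pg$. For $\alpha$ in the set $\mathcal M(I)$ of nonnegative measures on $I$, put
$$F(x,\alpha,y)=\frac{g(x,y)+g^\star(\alpha,y)}{1+p(\alpha,y)}\in\mathbb B .$$

Let $D\subset\mathbb R^d\times[0,1]$ be closed and convex. In a point $\xi=(z,w)$ of $D$, think of $z$ as the expected payoff already secured and of $w$ as the weight still at stake. Define the *safe actions* and the *admissible velocities* by
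$$X_D(\xi)=\{x\in\Delta(I):\ \xi+w\,(g^\star(x,j),-p(x,j))\in D\text{ for all }j\},$$
$$\mathcal T_D(\xi)=\{v\in\mathbb R^d:\ (v,-1)\in\overline{\mathbb R_+(D-\xi)}\}.$$
We call $D$ a *tube* if $(0,1)\in D$ and, at every $\xi\in D$ with $w>0$,
$$\sup_{y\in\Delta(J)}\ \inf_{x\in X_D(\xi)}\ \inf_{\alpha\in\mathcal M(I)}d_{\mathcal T_D(\xi)}\big(F(x,\alpha,y)\big)=0,\tag{2}$$
where $\inf\emptyset=+\infty$. Its *base* is $D_0=\{z:(z,0)\in D\}$.

For compact convex $C$, consider the straight cone $\{((1-w)c,w):c\in C,\ w\in[0,1]\}$. At its apex $(0,1)$, the admissible velocities form $C$, and $x$ is safe if and only if $g^\star(x,j)\in p(x,j)C$ for all $j$. At its other points both sets are at least as large. So the cone is a tube if and only if (2) holds at the apex. This is the sufficient condition of [6], in which the supremum over the perturbations of player 2 enforces safety. Thus [6] covers exactly the straight cones.

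Let $J(x)=\{j:p(x,j)>0\}$. The *depth* $n$ of the game is the greatest number of sets in a chain $J(x_1)\subsetneq\dots\subsetneq J(x_n)$ with $x_k\in\Delta(I)$. Let $N$ be the number of distinct sets $J(i)$, $i\in I$, so that $n\le N\le|I|$. Let $p_0$ be the least positive value of $p(i,j)$, or $1$ if there is none.

**Main results.**

**Theorem 1 (Weak Approachability).** *In every finite stochastic game, for every nonempty closed $C$ and every $\omega$, both $V_T(C,\omega)$ and $V_\lambda(C,\omega)$ converge to*
$$V(C,\omega)=\min\{e(K,C):\ \mathcal B\text{ stable},\ K\in\mathcal B(\omega)\}.$$
*In particular, $C$ is weakly approachable from $\omega$ if and only if it contains a member of $\mathcal B(\omega)$ for some stable system $\mathcal B$.*

**Corollary 2 (Incomplete Information).** *Consider a finite zero-sum stochastic game whose payoffs, but not transitions, depend on a type. The type is drawn once from a finite set and told to one player; states and actions are observed. Then the $T$-stage and discounted values converge to the same limit, uniformly in the prior.*

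**Theorem 3 (Absorbing Games).** *Let $C$ be a nonempty closed set in an absorbing game of depth $n$.*

- Characterization: *$C$ is weakly approachable if and only if it contains the base of a tube.*
- Rate: *There is a constant $\kappa$, depending only on $N$ and $p_0$, such that for every evaluation $\theta$,*
$$|V_\theta(C)-V(C)|\le\kappa\,\|\theta\|_\infty^{1/(n+1)}.$$

Generalized quitting games have $N\le2$ and $p_0=1$. Every weakly approachable set is therefore approached at rate $T^{-1/3}$, with an absolute constant. In Big-Match games of type II, $n=1$ and the rate is $T^{-1/2}$.

**Proposition 4 (Optimality).**

*(a) For each $n\ge1$, some absorbing game of depth $n$ has a weakly approachable convex set $C$ with $\liminf_T T^{1/(n+1)}V_T(C)>0$. For $n=2$ it can be taken to be a Big-Match game of type I, and for $n=1$ one of type II.*

*(b) In some $2\times2$ Big-Match game of type II, the pairs $(a,b)$ for which $[-a,b]$ is weakly approachable do not form a semialgebraic set. In that game, $\{0\}$ is neither weakly approachable nor weakly excludable.*

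**Outline of the Paper.** Section 3 proves Theorem 1 and Corollary 2. Section 4 proves Theorem 3. The examples of Section 5 prove Proposition 4.

## 3 A Necessary and Sufficient Condition for Weak Approachability

### 3.1 An auxiliary tool: the recursive structure

Payoffs are continuous in the strategies for the product topology, and strategies can be mixed by Kuhn's theorem. Hence $\Gamma_\theta(\omega,\sigma)=\{\gamma_\theta(\omega,\sigma,\tau):\tau\}$ belongs to $\mathcal K$, and
$$\mathcal A_\theta(\omega)=\{K\in\mathcal K:\ K\supset\Gamma_\theta(\omega,\sigma)\text{ for some }\sigma\}$$
is a compact convex family of continuous functions on $S$. Write $v_\theta=v_{\mathcal A_\theta}$. The triangle inequality gives
$$V_\theta(C,\omega)=\min_{K\in\mathcal A_\theta(\omega)}e(K,C)=\min_{K\in\mathcal K}\big[V_\theta(K,\omega)+e(K,C)\big].\tag{3}$$
For $K,L\in\mathcal K$ we have $e(L,K)=\max_\pi\langle\pi,L-K\rangle^+$, the difference being that of the support functions. The minimax theorem then gives
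$$V_\theta(K,\omega)=\max_{\pi\in\Pi}\big(v_\theta(\pi,\omega)-\langle\pi,K\rangle\big)^+.\tag{4}$$

**Lemma 5.** *Let $\lambda=\theta_1$ and $\theta^+=(\theta_{t+1}/(1-\lambda))_{t\geq1}$, with $\theta^+$ arbitrary if $\lambda=1$.*

*(a) A set $K\in\mathcal K$ belongs to $\mathcal A_\theta(\omega)$ if and only if there are $x\in\Delta(I)$ and $K_{j\omega'}\in\mathcal A_{\theta^+}(\omega')$ with*
$$\lambda g(\omega,x,j)+(1-\lambda)\sum_{\omega'}q(\omega'|\omega,x,j)K_{j\omega'}\subset K\quad\text{for all }j.\tag{5}$$

*(b) Let $S'\subset S$ be closed and nonempty, $\varphi$ continuous on $S$, and $x\in\Delta(I)$. Suppose that for all $j$ and all $\pi\in\Delta(S')$,*
$$\lambda\langle\pi,g(\omega,x,j)\rangle+(1-\lambda)\sum_{\omega'}q(\omega'|\omega,x,j)v_{\theta^+}(\pi,\omega')\le\langle\pi,\varphi\rangle .$$
*Then $v_\theta(\pi,\omega)\le\langle\pi,\varphi\rangle$ for all $\pi\in\Delta(S')$.*

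**Proof.** (a) Given (5), player 1 plays $x$, and after $(j,\omega')$ he plays a strategy guaranteeing $K_{j\omega'}$. These sets are convex, so the payoff lies in $K$ even if player 2 reacts to his first action.

Conversely, let $\sigma$ guarantee $K$, with first mixed action $x$. Let $\sigma_{j\omega'}$ be the mixture of its continuations after $(i,j,\omega')$, with weights proportional to $x_iq(\omega'|\omega,i,j)$ (arbitrary if all vanish). Put $K_{j\omega'}=\Gamma_{\theta^+}(\omega',\sigma_{j\omega'})$. Player 2 obtains any point on the left of (5) by playing $j$ and then a continuation depending on $\omega'$ but not on $i$. So (5) holds.

(b) For each $j$, apply the minimax theorem on $\prod_{\omega'}\mathcal A_{\theta^+}(\omega')\times\Delta(S')$. It gives sets $K_{j\omega'}$ for which the left side of (5) is at most $\varphi$ on $S'$. The convex hull of these left sides is also at most $\varphi$ on $S'$, and it belongs to $\mathcal A_\theta(\omega)$ by (a). ∎

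Call $\mathcal B$ a *limit system* if, along some sequence $\lambda\to0$, each $\mathcal A_\lambda(\omega)$ converges to $\mathcal B(\omega)$ in the Hausdorff metric. Then $v_\lambda\to v_{\mathcal B}$ uniformly along that sequence. By compactness, every sequence $\lambda\to0$ has a subsequence that defines a limit system.

### 3.2 Stability is necessary

**Proposition 6.** *Every limit system is stable.*

**Proof.** Fix $\pi$. Let $K^\lambda_\omega$ minimize $\langle\pi,\cdot\rangle$ on $\mathcal A_\lambda(\omega)$, and let $x^\lambda_\omega$ be given by Lemma 5(a). Integrating (5) against $\pi$ shows that $(\lambda,x^\lambda,v_\lambda(\pi,\cdot))$ satisfies (1). Take a subsequence along which these actions and all the sets in (5) converge. The limits satisfy (S1), (S2) and (S3). ∎

### 3.3 Stability is sufficient

**Proposition 7.** *If $\mathcal B$ is stable and $\mathcal B'$ is a limit system, then $v_{\mathcal B'}\le v_{\mathcal B}$.*

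The proof looks at a point where the difference is maximal, after two perturbations. A concave change of scale forces all the relevant states to share one support function. A convex penalty gives a strict inequality away from that point.

**Proof.** Let $v=v_{\mathcal B'}$. Throughout, $\lambda\to0$ along the sequence defining $\mathcal B'$. Suppose that $m=\max(v-v_{\mathcal B})>0$, and note that $m\le2$. Put
$$\varepsilon=m/5,\qquad\chi(s)=s-\varepsilon s^2,\qquad Q(\pi)=\sum_{k\ge1}2^{-k}\langle\pi,\phi_k\rangle^2,$$
where $(\phi_k)$ is dense in the unit ball of the continuous functions on $S$. The function $\chi$ is concave, with $\chi'>0$ on $[-1,1]$. Also $Q(\pi-\pi')>0$ when $\pi\ne\pi'$.

**Step 1: The maximum.** Let $(\pi^*,\omega^*,K^*)$ maximize
$$v(\pi,\omega)-\langle\pi,\chi(K)\rangle+\varepsilon Q(\pi)$$
over $\pi\in\Pi$, $\omega\in\Omega$ and $K\in\mathcal B(\omega)$. Here $\chi(K)$ is $\chi$ composed with the support function. The maximum $M$ is at least $m$.

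Write $Q(\pi)=\langle\pi,\ell\rangle+Q(\pi-\pi^*)$, where $\ell=2\sum_k2^{-k}\langle\pi^*,\phi_k\rangle\phi_k-Q(\pi^*)$. For all $\pi$, $\omega$ and $K\in\mathcal B(\omega)$,
$$v(\pi,\omega)\le M+\langle\pi,\chi(K)-\varepsilon\ell\rangle-\varepsilon Q(\pi-\pi^*).\tag{6}$$
Let $b$ be the support function of $K^*$, and put
$$\varphi=M+\chi(b)-\varepsilon\ell,\qquad S^*=\operatorname{supp}\pi^*,\qquad \nu=\chi'(b)\,\pi^*.$$
Thus $\nu$ is a positive measure, and $v(\pi^*,\omega^*)=\langle\pi^*,\varphi\rangle$.

**Step 2: The relevant states.** Apply stability to $\nu/\nu(S)$, obtaining $K_\omega$, $x_\omega$ and $f$. Put $c(\omega)=\langle\nu,K_\omega\rangle-\langle\nu,b\rangle$. Expanding $\chi$ around $b$ in (6) gives
$$v(\pi^*,\omega)\le\langle\pi^*,\varphi\rangle+c(\omega)-\varepsilon\langle\pi^*,(K_\omega-b)^2\rangle.\tag{7}$$
Let $A$ be the set of states with $v(\pi^*,\omega)=\langle\pi^*,\varphi\rangle+c(\omega)$. By (S1), $c(\omega^*)\le0$, so (7) shows that $\omega^*\in A$.

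For $\omega\in A$, (7) and continuity force $K_\omega=b$ on $S^*$. Hence $c(\omega)=0$, and (6) gives
$$v(\pi,\omega)\le\langle\pi,\varphi\rangle\quad\text{for }\omega\in A,\ \pi\in\Delta(S^*),\text{ with equality at }\pi^*.\tag{8}$$
Now average (6) over the sets $L_{\omega'}$ of (S2). Since $\chi$ is concave and increasing, for $\omega\in A$, $j\in J$ and $\pi\in\Delta(S^*)$,
$$\sum_{\omega'}q(\omega'|\omega,x_\omega,j)v(\pi,\omega')\le\langle\pi,\varphi\rangle-\varepsilon Q(\pi-\pi^*).\tag{9}$$

**Step 3: Perturbations exist for every small $\lambda$.** For each $\lambda$, the set of pairs $(x',f')$ satisfying (1) for $\nu/\nu(S)$ is nonempty. Its distance to $(x,f)$ is a semialgebraic function of $\lambda$, so this distance has a limit at $0$. By (S3), the limit is $0$.

We may therefore choose solutions $(x^\lambda,f^\lambda)\to(x,f)$ along our sequence. Put $c^\lambda=\nu(S)f^\lambda-\langle\nu,b\rangle$. Then $c^\lambda\to c$, and for all $\omega$ and $j$,
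$$\lambda\langle\nu,g(\omega,x^\lambda_\omega,j)-b\rangle+(1-\lambda)\sum_{\omega'}q(\omega'|\omega,x^\lambda_\omega,j)c^\lambda(\omega')\le c^\lambda(\omega).\tag{10}$$

**Step 4: The contradiction.** Put
$$\delta_\lambda=\max\{v_\lambda(\pi,\omega)-\langle\pi,\varphi\rangle-c^\lambda(\omega):\ \pi\in\Delta(S^*),\ \omega\in A\}.$$
By (8), $\delta_\lambda\to0$. For $z\in\mathbb B$, viewed as a function on $S$,
$$\langle\pi^*,z-\varphi\rangle-\langle\nu,z-b\rangle=-M+\varepsilon Q(\pi^*)+\varepsilon\langle\pi^*,2bz-b^2\rangle\le-m+2\varepsilon<0 .$$
So there are $\eta>0$ and an open neighborhood $O$ of $\pi^*$ in $\Delta(S^*)$ on which:

(i) $\langle\pi,z-\varphi\rangle\le\langle\nu,z-b\rangle-\eta$ for all $z\in\mathbb B$;

(ii) $v(\pi,\omega')\le\langle\pi,\varphi\rangle+c(\omega')-\eta$ for all $\omega'\notin A$.

We claim that for small $\lambda$, and all $\omega\in A$, $j\in J$ and $\pi\in\Delta(S^*)$,
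$$\lambda\langle\pi,g(\omega,x^\lambda_\omega,j)\rangle+(1-\lambda)\sum_{\omega'}q(\omega'|\omega,x^\lambda_\omega,j)v_\lambda(\pi,\omega')\le\langle\pi,\varphi\rangle+c^\lambda(\omega)+\delta_\lambda-\frac{\lambda\eta}2.\tag{11}$$

Outside $O$, the two sides converge uniformly to the left side of (9) and to $\langle\pi,\varphi\rangle$. There $Q(\pi-\pi^*)$ is bounded away from $0$, so (11) holds for small $\lambda$.

On $O$, for small $\lambda$ we have $v_\lambda(\pi,\omega')\le\langle\pi,\varphi\rangle+c^\lambda(\omega')+\delta_\lambda$ for every $\omega'$. This is the definition of $\delta_\lambda$ if $\omega'\in A$, and follows from (ii) otherwise. By (i) and (10), the left side of (11) is then at most
$$\langle\pi,\varphi\rangle+c^\lambda(\omega)+\delta_\lambda-\lambda(\eta+\delta_\lambda).$$
Since $\delta_\lambda\to0$, the claim follows.

By Lemma 5(b), $v_\lambda(\pi,\omega)$ is at most the right side of (11) on $\Delta(S^*)\times A$. This contradicts the definition of $\delta_\lambda$. ∎

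### 3.4 Proof of Theorem 1 and Corollary 2

By Propositions 6 and 7, all limit systems $\mathcal B$ have the same function $v_{\mathcal B}$, say $v$. Hence $v_\lambda\to v$ uniformly, and $v\le v_{\mathcal B}$ for every stable $\mathcal B$.

To pass to finite horizons we use Ziliotto's Tauberian theorem [19]:

> Let $\Psi$ be a nonexpansive map of a Banach space. Suppose that $\|\lambda\Psi(f/\lambda)-\mu\Psi(f/\mu)\|\le c|\lambda-\mu|$ for some constant $c$, all $f$ and all $\lambda,\mu\in(0,1]$. Then $\Psi^T(0)/T$ converges if and only if the fixed point of $f\mapsto\lambda\Psi((1-\lambda)f/\lambda)$ converges as $\lambda\to0$, and the limits agree.

For a bounded function $f$ on $\Pi\times\Omega$, let $\Psi f(\pi,\omega)$ be the infimum of $\langle\pi,\varphi\rangle$ over the continuous $\varphi$ for which some $x$ satisfies
$$\langle\pi',g(\omega,x,j)\rangle+\sum_{\omega'}q(\omega'|\omega,x,j)f(\pi',\omega')\le\langle\pi',\varphi\rangle\quad\text{for all }j\text{ and }\pi'\in\Pi.$$
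The map $\Psi$ is monotone and commutes with adding constants, so it is nonexpansive in the supremum norm. The function $\lambda\Psi(f/\lambda)$ has the same definition with $\lambda g$ in place of $g$, so the hypothesis holds with $c=1$.

For $\lambda=\theta_1>0$, Lemma 5 gives $v_\theta=\lambda\Psi((1-\lambda)v_{\theta^+}/\lambda)$: part (b) gives "$\le$", and integrating (5) gives "$\ge$". Thus $v_\lambda$ is the fixed point above and $v_T=\Psi^T(0)/T$. So $v_T\to v$ uniformly.

By (3) and (4), $V_T(C,\omega)$ and $V_\lambda(C,\omega)$ have a common limit $V(C,\omega)$. If $\mathcal B$ is stable and $K\in\mathcal B(\omega)$, then $v(\cdot,\omega)\le\langle\cdot,K\rangle$. So $V(K,\omega)=0$ and $V(C,\omega)\le e(K,C)$. By the first equality in (3), this bound is attained by a member of any limit system, and limit systems are stable. This proves Theorem 1.

For Corollary 2, let the informed player be player 2 and the maximizer. After normalization, let the coordinates of $g$ be the payoffs of the $d$ types. Let $\pi$ be the prior, placed on the coordinate unit vectors. Each type chooses her own strategy, so the value is $\min_\sigma\langle\pi,\Gamma_\theta(\omega,\sigma)\rangle=v_\theta(\pi,\omega)$. ∎

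## 4 Absorbing Games

Put
$$G_\lambda=\lambda g+(1-\lambda)g^\star,\qquad P_\lambda=\lambda+(1-\lambda)p,\qquad H_\lambda=(G_\lambda,-P_\lambda),$$
so that $|G_\lambda|\le P_\lambda$. By Lemma 5(a), if $L\in\mathcal A_\theta$ and $\lambda=\theta_1$, there are $x$ and $L_j\in\mathcal A_{\theta^+}$ with
$$G_\lambda(x,j)+(1-P_\lambda(x,j))L_j\subset L\quad\text{for all }j.\tag{12}$$

Let $\Theta_t=\sum_{s\ge t}\theta_s$ and $\lambda_t=\theta_t/\Theta_t$. Suppose that player 2 follows a fixed sequence $(j_t)$, and let $x_t$ be the law of player 1's action given no earlier absorption. Define $\xi_t=(z_t,w_t)$ by
$$\xi_1=(0,1),\qquad \xi_{t+1}=\xi_t+w_tH_{\lambda_t}(x_t,j_t).\tag{13}$$
Then $w_t$ is $\Theta_t$ times the probability of no absorption before stage $t$. The expected payoff is $\lim z_t$, and it lies within $w_t$ of $z_t$.

### 4.1 The tube condition is necessary

**Lemma 8.** *Condition (2) holds at $\xi$ if and only if, for every outer normal $\nu$ to $D$ at $\xi$ (including $\nu=0$),*
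$$\inf_{x\in X_D(\xi),\ \alpha\in\mathcal M(I)}\ \max_{j}\ \nu\cdot(F(x,\alpha,j),-1)\le0.\tag{14}$$

**Proof.** Assume (2), and let $\eta>0$. The function
$$(1+p(\alpha,y))\,\big[\nu\cdot(F(x,\alpha,y),-1)-\eta\big]$$
is affine in $(x,\alpha)$ and affine in $y$. For each $y$ it is negative at some point of the convex set $X_D(\xi)\times\mathcal M(I)$. By compactness of $\Delta(J)$, finitely many points suffice. By the minimax theorem, a convex combination of them works for all $y$. This gives (14).

Assume (14), and fix $y$. The closure $Z$ of $\{F(x,\alpha,y):x\in X_D(\xi),\alpha\in\mathcal M(I)\}$ is nonempty and compact. It is convex because $F(\cdot,\cdot,y)$ is linear-fractional. If $Z$ missed $\mathcal T_D(\xi)$, strict separation would give an outer normal $\nu$ with $\min_{v\in Z}\nu\cdot(v,-1)>0$. This contradicts (14), since $F(x,\alpha,y)$ is a convex combination of the points $F(x,\alpha,j)$. ∎

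**Proposition 9.** *Every weakly approachable closed set $C$ contains the base of a tube.*

**Proof.** Let $\mathcal B$ be a limit system, and let $\delta_\lambda\to0$ be the Hausdorff distance from $\mathcal A_\lambda$ to $\mathcal B$ along its sequence. By Section 3.4, some $K\in\mathcal B$ lies in $C$. Define subsets of $\mathbb R^d\times[0,1]$ by
$$D=\{(z,w):z+wL\subset K\text{ for some }L\in\mathcal B\},$$
$$D^\lambda=\{(z,w):z+wL\subset K+\delta_\lambda\mathbb B\text{ for some }L\in\mathcal A_\lambda\}.$$
These sets are compact and convex, because the families $\mathcal A_\lambda$ and $\mathcal B$ are. Moreover $(0,1)\in D$, $D_0=K$ and $D\subset D^\lambda$. Every limit of points of the sets $D^\lambda$ lies in $D$.

Let $\xi\in D$ with $w>0$, and let $\nu$ be an outer normal at $\xi$. The Euclidean projection $\xi_\lambda=(z_\lambda,w_\lambda)$ of $\xi+\nu$ on $D^\lambda$ tends to its projection on $D$, which is $\xi$. By (12), some $x_\lambda$ satisfies $\xi_\lambda+w_\lambda H_\lambda(x_\lambda,j)\in D^\lambda$ for all $j$. Hence
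$$(\xi+\nu-\xi_\lambda)\cdot H_\lambda(x_\lambda,j)\le0,$$
and any limit $x$ of the $x_\lambda$ belongs to $X_D(\xi)$.

With $\alpha_\lambda=(1-\lambda)x_\lambda/\lambda$, we have $H_\lambda(x_\lambda,j)=P_\lambda(x_\lambda,j)\,(F(x_\lambda,\alpha_\lambda,j),-1)$. Since $F$ is Lipschitz in $x$ uniformly in $\alpha$, we get $\nu\cdot(F(x,\alpha_\lambda,j),-1)\le o(1)$ for all $j$. This is (14). ∎

### 4.2 An auxiliary tool: rescaling

In the rest of Section 4, the constants in $O(\cdot)$ and $\asymp$ depend only on $N$ and $p_0$. The next lemma transfers a mixed action from one stage weight to another. Each move $H$ approximately keeps its direction, and only short moves are rescaled.

**Lemma 10.** *Let $0<r<1$, $0<\lambda,\mu\le r^{n+1}$ and $x\in\Delta(I)$. There is $\tilde x\in\Delta(I)$ with the following property. For each $j$, write $H_\mu(x,j)=H=(G,-P)$ and $H_\lambda(\tilde x,j)=\tilde H=(\tilde G,-\tilde P)$. Then some $\rho>0$ satisfies*
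$$\rho P\asymp\tilde P,\qquad|\tilde H-\rho H|=O(r\tilde P),$$
*and either $\rho=1$ or both $P$ and $\tilde P$ are $O(r^2)$.*

**Proof.** *Blocks.* Group together the actions $i$ having the same set $J(i)$. List the groups of positive $x$-mass in order of decreasing mass. Cut the list into consecutive blocks $I_1,\dots,I_m$, starting a new block at each group whose set is not contained in the union of the preceding sets. The successive unions form a strictly increasing chain of sets $J(x')$, so $m\le n$.

Put $b_1=1$ and $b_{m+1}=\mu$. For $2\le k\le m$, let $b_k$ be the larger of $\mu$ and the mass of the first group of $I_k$. The sequence $(b_k)$ is nonincreasing, and every group in $I_k$ has mass at most $b_k$.

*New scales.* Let $k_0$ be the least $k\ge2$ with $b_k\le r^k$. It exists because $\mu\le r^{m+1}$. Define
$$\tilde b_k=b_k\ \ (k<k_0),\qquad\tilde b_{m+1}=\lambda,\qquad\tilde b_k=\tilde b_{k+1}\min\{b_k/b_{k+1},1/r\}\ \ (k_0\le k\le m),$$
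and put $\rho_k=\tilde b_k/b_k$. For $k\ge k_0$ we have $\tilde b_k\le\lambda r^{k-m-1}\le r^k$, while $b_{k_0-1}\ge r^{k_0-1}$.

Hence $(\tilde b_k)$ is nonincreasing. Moreover, for each $k\le m$, either $\rho_{k+1}=\rho_k$, or both $b_{k+1}\le rb_k$ and $\tilde b_{k+1}\le r\tilde b_k$. It follows that
$$|\rho_l-\rho_k|\,b_l\le r\tilde b_k\quad\text{for }l\ge k.\tag{15}$$

Let $\hat x_i=\rho_kx_i$ for $i\in I_k$, and $\hat x_i=0$ outside the blocks. Then $\|\hat x-x\|_1\le Nr^2$, and the total mass of $\hat x$ lies in $[1/N,N]$. Let $\tilde x=(1+O(r^2))\hat x$ be its normalization.

*Estimates.* Fix $j$. Let $k$ be the index of the first block containing an action $i$ with $j\in J(i)$, or $k=m+1$ if there is none. Take $\rho=\rho_k$. Only the blocks $I_l$ with $l\ge k$ absorb against $j$, and if $k\le m$ the first group of $I_k$ does.

Therefore $P\asymp b_k$ and $\tilde P\asymp\tilde b_k$. For the lower bound on $\tilde P$ when $b_k=\mu$, note that then $k\ge k_0$ and $\tilde b_k=\lambda$.

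Write $a=(g,-1)$ and $a^\star=(g^\star,-p)$, so that $H=\mu a(x,j)+(1-\mu)a^\star(x,j)$. By (15),
$$|\lambda-\rho\mu|\le r\tilde b_k,\qquad|a^\star(\hat x,j)-\rho a^\star(x,j)|=O(r\tilde b_k).$$
The remaining differences between $\tilde H$ and $\rho H$ come from the normalization, from $a(\tilde x,j)-a(x,j)$, and from the factors $1-\lambda$ and $1-\mu$. Each contributes $O(r^2\tilde b_k)$.

Finally, $\rho=1$ if $k<k_0$, and $b_k,\tilde b_k\le r^2$ otherwise. ∎

### 4.3 Steering along a set

We follow Blackwell's projection argument, with a potential adapted to long moves. For $\varepsilon\ge0$ and $(z,w)\in\mathbb R^{d+1}$, let
$$\psi_\varepsilon(z,w)=\sqrt{\varepsilon^2+|z|^2}+\sqrt{\varepsilon^2+w^2}.$$
This function is increasing in $\varepsilon$ and $\sqrt2$-Lipschitz in $(z,w)$. For $\varepsilon>0$ its Hessian has norm at most $1/\varepsilon$. If $H=(G,-P)$ with $|G|\le P\le1$, then
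$$\psi_\varepsilon((z,w)+wH)\le\psi_\varepsilon(z,w)+\varepsilon P.\tag{16}$$
Indeed, the first root grows by at most $P|w|$. By convexity, the second changes by at most $P\varepsilon-P|w|$.

Call a closed set $D\subset\mathbb R^d\times[0,1]$ *$h$-guiding* if the following holds. Let $\xi\in\mathbb R^{d+1}$ and $\varepsilon,\eta>0$. Let $\xi'=(z',w')$ minimize $\psi_\varepsilon(\xi-\cdot)$ on $D$, with $w'>0$, and put $\nu=\nabla\psi_\varepsilon(\xi-\xi')$. Then there are $x\in\Delta(I)$ and $\mu\in(0,1)$ with $w'\mu\le h$ such that, for every $j$, the move $H_\mu(x,j)=H=(G,-P)$ satisfies:

- **(G1)** $\nu\cdot H\le w'P^2/\varepsilon+\eta P$;
- **(G2)** $P\le\eta$, or $d_D(\xi'+w'H)\le\eta P$.

**Proposition 11.** *Let $K$ be closed and convex. Let $D$ be $h$-guiding, with $(0,1)\in D$ and $d_K(z)\le w$ on $D$. If $\|\theta\|_\infty\le h$, then $V_\theta(K)=O(h^{1/(n+1)})$.*

**Proof.** Since $V_\theta$ is Lipschitz in $\theta$ for the $\ell^1$ norm, we may assume that all $\theta_t$ are positive. For $\xi=(z,w)$ with $w\ge0$, put
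$$\varepsilon=(2hw^n)^{1/(n+1)},\qquad U(\xi)=\min_{\xi'\in D}\psi_\varepsilon(\xi-\xi').$$
Then $d_K(z)\le w+U(\xi)$. We claim that if $w>2U(\xi)$ and $0<\lambda\le h/w$, some $\tilde x$ satisfies
$$U(\xi+wH_\lambda(\tilde x,j))\le U(\xi)+O(\varepsilon P_\lambda(\tilde x,j))\quad\text{for all }j.\tag{17}$$

Let $\xi'$ attain $U(\xi)$, and put $r=\varepsilon/w=(2h/w)^{1/(n+1)}$. Since $U(\xi)\ge\max\{2\varepsilon,|w-w'|\}$, we have $r<1/4$ and $w/2<w'<3w/2$. Take $(x,\mu)$ from the guiding property with $\eta=wr^2$. Then $\lambda,\mu\le r^{n+1}$, so Lemma 10 provides $\tilde x$.

Fix $j$ and use the notation of that lemma. The parameter $\varepsilon$ decreases with $w$, so we may bound $U$ at the new point using the current $\psi_\varepsilon$.

*Case 1: $\rho=1$ and $P>\eta$.* By (G2), the Lipschitz property and (16),
$$U(\xi+w\tilde H)\le\psi_\varepsilon\big(\xi-\xi'+(w-w')H\big)+O(wr\tilde P+\eta P)\le U(\xi)+O(\varepsilon\tilde P).$$

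*Case 2: otherwise.* Now $P$ and $\tilde P$ are $O(r^2)$. By (G1), $\nu\cdot H\le O(rP)$, and therefore $\nu\cdot\tilde H\le O(r\tilde P)$. Taylor's formula gives
$$U(\xi+w\tilde H)\le U(\xi)+w\,\nu\cdot\tilde H+w^2\tilde P^2/\varepsilon\le U(\xi)+O(\varepsilon\tilde P).$$
This proves (17).

Player 1 computes $\xi_t$ by (13) from the past actions of player 2; note that $w_t\lambda_t\le\theta_t\le h$. He plays the action given by (17) until the first stage with $w_t\le2U(\xi_t)$, and a fixed action afterwards. We have $U(\xi_1)\le2(2h)^{1/(n+1)}$ and
$$\sum_t\varepsilon_tP_{\lambda_t}(x_t,j_t)=(2h)^{1/(n+1)}\sum_t\frac{w_t-w_{t+1}}{w_t^{1/(n+1)}}\le(2h)^{1/(n+1)}\int_0^1\frac{dw}{w^{1/(n+1)}}.$$
So $U(\xi_t)=O(h^{1/(n+1)})$ up to and including that first stage. If that stage is $t$, then $d_K(\lim z_s)\le2w_t+U(\xi_t)\le5U(\xi_t)$. If it never comes, then $w_t\to0$ and $d_K(\lim z_s)\le\limsup U(\xi_t)$.

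This bounds the distance against every fixed sequence $(j_t)$. Before absorption, player 1's mixed action depends only on player 2's past actions. So, for each $u\in S$, maximizing $u\cdot\gamma_\theta$ is a Markov decision problem for player 2 in which some fixed sequence is optimal. Since $K$ is convex, the bound holds against all strategies. ∎

### 4.4 Proof of Theorem 3

**The tube condition is sufficient.** Let $D$ be a tube. We check the hypotheses of Proposition 11 with $K=D_0$.

First, $d_{D_0}(z)\le w$ on $D$. Fix $(z_0,w_0)\in D$ and $\eta>0$. Take a point $\xi$ with least $w$ in the compact set
$$\{(z,w)\in D:\ |z-z_0|\le(1+\eta)(w_0-w)\}.$$
If $w>0$, then (2) gives an admissible velocity of norm at most $1$. So $D$ contains a point $\xi+s(v,-1)$ with $s>0$ and $|v|\le1+\eta$, contradicting minimality. Hence $w=0$, and we let $\eta\to0$.

Second, $D$ is $h$-guiding for every $h>0$. By convexity, the vector $\nu$ in the definition is an outer normal at $\xi'$. Lemma 8 gives $x^0\in X_D(\xi')$ and $\alpha$ with $\nu\cdot(F(x^0,\alpha,j),-1)\le\eta/2$ for all $j$. Put $x=(1-\mu\|\alpha\|_1)x^0+\mu\alpha$ and let $\mu\to0$.

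- If $p(x^0,j)>0$, then $H\to H^0=(g^\star(x^0,j),-p(x^0,j))$. Here $\xi'+w'H^0\in D$, so $\nu\cdot H^0\le0$.
- If $p(x^0,j)=0$, then $P\to0$ and $H/P\to(F(x^0,\alpha,j),-1)$.

In both cases (G1) and (G2) hold for small $\mu$. By Proposition 11, $D_0$ is weakly approachable. Together with Proposition 9, this proves the characterization.

**The rate.** Let $\|\theta\|_\infty,\|\theta'\|_\infty\le h$. We show that
$$V_\theta(C)\le V_{\theta'}(C)+O(h^{1/(n+1)}).\tag{18}$$
As before, we may assume that all $\theta'_t$ are positive. Choose $K\in\mathcal A_{\theta'}$ with $e(K,C)=V_{\theta'}(C)$. Let $\theta'^{(t)}$ be the normalized tail of $\theta'$ from stage $t$ on, and put
$$D=\bigcup_{t\ge1}D^t,\qquad D^t=\{(z,w):\ 0\le w\le\Theta'_t,\ z+wL\subset K\text{ for some }L\in\mathcal A_{\theta'^{(t)}}\}.$$
Then $(0,1)\in D$ and $d_K(z)\le w$ on $D$. Each $D^t$ is compact and contains $K\times\{0\}$, and $\Theta'_t\to0$, so $D$ is compact.

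Let $\xi'\in D^t$ with $w'>0$, and put $\mu=\theta'_t/\Theta'_t$, so that $w'\mu\le h$. By (12), some $x$ satisfies $\xi'+w'H_\mu(x,j)\in D^{t+1}$ for all $j$. This gives (G2). If $\xi'$ minimizes $\psi_\varepsilon(\xi-\cdot)$ on $D$, then
$$0\le\psi_\varepsilon(\xi-\xi'-w'H)-\psi_\varepsilon(\xi-\xi')\le-w'\,\nu\cdot H+w'^2P^2/\varepsilon,$$
which gives (G1). So $D$ is $h$-guiding, and Proposition 11 and (3) give (18).

By symmetry, $|V_\theta(C)-V_{\theta'}(C)|=O(h^{1/(n+1)})$. Take $h=\|\theta\|_\infty$, let $\theta'$ be the $T$-stage evaluation, and let $T\to\infty$. ∎

## 5 Examples

**Example 12 (The exponent is sharp).** We prove Proposition 4(a). The target is $C=\{(a,s)\in\mathbb R^2:a+|s|\le0\}$. Payoffs have norm at most $\sqrt2$; normalizing them changes only constants.

For $n=1$, let $i,j\in\{-1,1\}$ and $g(i,j)=(-ij,j)$, and add a quitting column with payoff $0$. Every $x$ is safe for the straight cone. Playing the sign of the mean of $j$ gives a payoff in $C$, so $C$ is weakly approachable. Against independent fair signs, (13) gives $\mathbb E[a+|s|]=\mathbb E|T^{-1}\sum_tj_t|$, which has order $T^{-1/2}$. This is the classical effect found by Zamir [18].

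For $n\ge2$, the rows are $1,2^+,2^-,3,\dots,n$ and the columns are $2^+,2^-,3,\dots,n$. The number in the name of an action is its *level*. Play absorbs with probability $1$ if the level of the row is at least that of the column, and does not absorb otherwise. The depth is therefore $n$. The stage payoff in the initial state is always $(1,0)$. The absorbing payoffs are:

- $(-\epsilon\epsilon',\epsilon')$ at $(2^\epsilon,2^{\epsilon'})$;
- $(0,0)$ at $(k,k)$, for $k\ge3$;
- $(1,0)$ when the row has a strictly higher level than the column.

For $n=2$ this is a Big-Match game of type I, except for the payoff at the stage of absorption. That difference changes $V_T$ by $O(1/T)$.

*The target is weakly approachable.* Row 1 is safe for the straight cone. Given $y$, let $k$ be the lowest level in its support. Let $\alpha$ be a large multiple of row $k$, with the sign of $y(2^+)-y(2^-)$ if $k=2$. As the multiple grows, $F(1,\alpha,y)$ tends to a point of $C$. So (2) holds at the apex of the cone over $C\cap\sqrt2\,\mathbb B$.

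*The lower bound.* Fix $\sigma$, and let $\varepsilon=T^{-1/(n+1)}\le1/2$. In (13), $x_t$ depends only on $j_1,\dots,j_{t-1}$. At stage $t$, put
$$s_k=\lambda_t+(1-\lambda_t)\,x_t(\text{rows of level}\ge k),\qquad2\le k\le n+1,$$
so that $s_{n+1}=\lambda_t\ge\varepsilon^{n+1}$.

A column of level $k$ lowers $w_t$ by $w_ts_k$ and adds the *loss* $w_ts_{k+1}$ to the first coordinate. Column $2^{\epsilon'}$ also adds $\epsilon'(m'_t,m_t)$, where $m_t=w_t(s_2-s_3)$ and $m'_t$ does not depend on $\epsilon'$.

Player 2 generates her sequence as follows, always choosing the sign at level 2 by a fair coin.

- If $s_{k+1}\ge\varepsilon s_k$ for some $k\le n$, she plays level $k$. The loss is then at least $\varepsilon(w_t-w_{t+1})$.
- Otherwise she plays level 2. Then $s_2\ge\varepsilon^2$ and $m_t\ge w_ts_2/2$. So $m_t^2\ge\varepsilon^2(w_t-w_{t+1})/8$ whenever $w_t\ge1/2$.

The stages with $w_t\ge1/2$ lower $w$ by at least $1/2$ in total. Hence, along every path, either the total loss $\Lambda$ is at least $\varepsilon/4$, or $(\sum m_t^2)^{1/2}>\varepsilon/6$, the sum being over the stages at level 2.

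The final point of (13) is $(a,s)=(\Lambda+M',M)$, where $M$ and $M'$ are terminal values of centered martingales. The square function of $M$ is $(\sum m_t^2)^{1/2}$. Burkholder's inequality [5, Theorem 3.1] states that the square function exceeds $c$ with probability at most $3\,\mathbb E|M|/c$. With Markov's inequality, this gives
$$1\le\frac{4\,\mathbb E\Lambda}{\varepsilon}+\frac{18\,\mathbb E|M|}{\varepsilon}.$$
Thus $\mathbb E[a+|s|]\ge\varepsilon/18$, and some fixed sequence of columns gives $a+|s|\ge\varepsilon/18$. Therefore $V_T(C)\ge T^{-1/(n+1)}/(18\sqrt2)$. ◇

**Example 13 (A transcendental boundary).** We prove Proposition 4(b) with the following game, in which $L$ is quitting. Appendix A.1 of [6] shows that $\{0\}$ is not weakly approachable in it.

| | $L^\star$ | $R$ |
|---|---|---|
| Top | $1$ | $0$ |
| Bottom | $0$ | $-1$ |

We show that, for $a\ge0$ and $0\le b\le1$,
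$$[-a,b]\text{ is weakly approachable}\iff a+b\ge e^{b-1}.\tag{19}$$
Write $x$ for the probability of Top, and put $\bar w=e^{b-1}$.

*Sufficiency.* Let $\zeta(w)=b-bw+w\ln w$ for $w\ge\bar w$, and $\zeta(w)=b-\bar w$ for $w\le\bar w$. This function is convex, nondecreasing and $C^1$, with $\zeta(1)=0$. Put
$$D=\{(z,w):\ 0\le w\le1,\ \zeta(w)\le z\le b\}.$$
The action $x=\min\{1,(b-z)/w\}$ is safe, since $z+wx\in D_0=[b-\bar w,b]$.

Against $R$, the velocity $x-1$ is nonpositive, and it equals $-\zeta'(w)$ on the lower boundary. So it is admissible. If $y(L)>0$, take for $\alpha$ a large multiple of the mixed action $x$. Then $F$ tends to the number $x$, which is admissible by safety. Hence $D$ is a tube, and its base lies in $[-a,b]$ when $a+b\ge\bar w$.

*Necessity.* Suppose that $\sigma$ keeps the $T$-stage payoff within $\delta$ of $[-a,b]$. Follow (13) against $R,R,\dots$, so that $w_t=1-(t-1)/T$ and $z_{t+1}=z_t+(x_t-1)/T$.

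Player 2 could quit at stage $t$, so $x_t\le f_t:=(b+\delta-z_t)/w_t$. Consequently
$$w_{t+1}f_{t+1}=w_tf_t+\frac{1-x_t}T\ge w_{t+1}f_t+\frac1T.$$
For $t<T$ this gives $f_{t+1}\ge f_t+\ln(w_t/w_{t+1})$, and so $f_t\ge b-\ln w_t$. Since $z_t\ge z_{T+1}\ge-a-\delta$,
$$a+b+2\delta\ge w_tf_t\ge w_t(b-\ln w_t).$$
Letting $T\to\infty$, $\delta\to0$ and $w_t\to\bar w$ proves (19).

The region in (19) is not semialgebraic. By the Tarski–Seidenberg theorem, finitely many suprema and infima of semialgebraic expressions, over finite-dimensional semialgebraic sets, can define only a semialgebraic region. So no condition of the form considered in [6] is both necessary and sufficient.

Finally, $\{0\}$ is not weakly approachable, by (19). Against any $\tau$, always playing Top yields at least $0$, and always playing Bottom yields at most $0$. Some mixture of the two yields exactly $0$. Player 2 therefore cannot keep the expected payoff away from $0$, that is, $\{0\}$ is not weakly excludable. This answers negatively the determinacy question in the arXiv version of [6]. ◇

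## 6 Conclusion

Weak approachability in finite stochastic games is characterized by stable systems, and in absorbing games by tubes. The sufficient condition of [6] is the case of a straight cone, and Example 13 shows that curved tubes are needed. In absorbing games, the depth determines the worst-case rate.

Two questions remain open. The proof of Theorem 1 uses compactness and gives no rate outside absorbing games. Our strategies also depend on the horizon, so we do not characterize uniform approachability.

## References

[1] D. Abreu, D. Pearce, E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1990.

[2] S. As Soulaimani, M. Quincampoix, S. Sorin. Repeated games and qualitative differential games: approachability and comparison of strategies. *SIAM J. Control Optim.* 48, 2009.

[3] T. Bewley, E. Kohlberg. The asymptotic theory of stochastic games. *Math. Oper. Res.* 1, 1976.

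[4] D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6, 1956.

[5] D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1, 1973.

[6] J. Flesch, R. Laraki, V. Perchet. Approachability of convex sets in generalized quitting games. *Games Econ. Behav.* 108, 2018. References are to arXiv:1609.08870.

[7] R. Laraki. Explicit formulas for repeated games with absorbing states. *Int. J. Game Theory* 39, 2010.

[8] J.-F. Mertens, S. Zamir. The value of two-person zero-sum repeated games with lack of information on both sides. *Int. J. Game Theory* 1, 1971.

[9] E. Milman. Approachable sets of vector payoffs in stochastic games. *Games Econ. Behav.* 56, 2006.

[10] M. Oliu-Barton. The asymptotic value in finite stochastic games. *Math. Oper. Res.* 39, 2014.

[11] T. Ragel. Weak approachability of convex sets in absorbing games. *Math. Oper. Res.* 49, 2024.

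[12] D. Rosenberg. Zero sum absorbing games with incomplete information on one side: asymptotic analysis. *SIAM J. Control Optim.* 39, 2000.

[13] D. Rosenberg, S. Sorin. An operator approach to zero-sum repeated games. *Israel J. Math.* 121, 2001.

[14] D. Rosenberg, N. Vieille. The maxmin of recursive games with incomplete information on one side. *Math. Oper. Res.* 25, 2000.

[15] S. Sorin. "Big Match" with lack of information on one side (Part I). *Int. J. Game Theory* 13, 1984.

[16] X. Spinat. A necessary and sufficient condition for approachability. *Math. Oper. Res.* 27, 2002.

[17] N. Vieille. Weak approachability. *Math. Oper. Res.* 17, 1992.

[18] S. Zamir. On the relation between finitely and infinitely repeated games with incomplete information. *Int. J. Game Theory* 1, 1972.

[19] B. Ziliotto. A Tauberian theorem for nonexpansive operators and applications to zero-sum stochastic games. *Math. Oper. Res.* 41, 2016. arXiv:1501.06525.

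[20] B. Ziliotto. Mertens conjectures in absorbing games with incomplete information. arXiv:2106.09405.
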